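\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\ci}{\mathcal I}
\newcommand{\cj}{\mathcal J}
\newcommand{\cn}{\mathcal N}
\newcommand{\cs}{\mathcal S}
\newcommand{\ct}{\mathcal T}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\one}{\mathbf 1}
\newcommand{\HH}{\mathsf H}
\newcommand{\DM}{\mathsf{DM}}
\newcommand{\DMg}{\mathsf{DM}_{\mathrm{gm}}}
\newcommand{\Chow}{\mathsf{Chow}}
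\newcommand{\Log}{\mathsf{Log}}
\newcommand{\wc}{\mathsf{wc}}
\newcommand{\bchi}{\overline{\chi}}
\newcommand{\blam}{\overline{\lambda}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[The rigidification problem for Chow motives]{The rigidification problem for Chow motives: obstructions of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chow motives form the homotopy category of a homologically connective dg category. We show that, with rational coefficients, they cannot be rigidified over any field containing $\Q(t)$ or $\F_p(s,t)$. For each $n\geq 0$ we construct a complex of $n+4$ Chow motives which lifts to the $n$th Postnikov section and no further. Hence all the $k$-invariants are non-zero, and the weight complex functor is not essentially surjective. The $k$-invariants of noncommutative Chow motives are non-zero as well. Over the remaining fields, Beilinson's conjectures imply that all the $k$-invariants of Chow motives vanish.
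\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A dg category $\ca$ with no negative homology is assembled from its homotopy category $\HH_0(\ca)$ by a tower of extensions. In \cite{Tab}, Tabuada constructed this Postnikov tower $(\PP_n(\ca))_{n\geq 0}$ and its $k$-invariants $\alpha_n(\ca)$. He used them to study the `rigidification' problem, which asks whether a diagram in $\HH_0(\ca)$ lifts to $\ca$. A partial lift $F$ to $\PP_n(\ca)$ extends one step further exactly when an obstruction class $\omega_n(F)$ vanishes.

In this article we study these obstructions for algebraic correspondences, and we prove that every one of them occurs.

\vspace{0.2cm}

{\bf The dg category of Chow motives:} Let $k$ be a field. Voevodsky \cite{Voe} embedded the category $\Chow(k)$ of Chow motives in his triangulated category $\DMg(k)$. We take rational coefficients. The enhancement of $\DMg(k)$ induces a homologically connective dg category $\cc(k)$ with $\HH_0(\cc(k))=\Chow(k)$, whose higher homology consists of Bloch's higher Chow groups. Bondarko \cite{Bon1} showed that mixed motives are twisted complexes over $\cc(k)$. The Postnikov sections of $\cc(k)$ give his truncation functors, the first of which is the weight complex functor
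$$\wc:\DMg(k)\longrightarrow K^b(\Chow(k))\,,$$
extending the construction of Gillet and Soul\'e \cite{GS}. Over a finite field, $\wc$ is an equivalence if and only if the Beilinson--Parshin conjecture holds \cite{Bon1}. Over a field with $k^\times\otimes\Q\neq 0$ it is not faithful, but it might still have a section. The rigidification problem thus leads to two questions.
\begin{itemize}
\item[-] Can one represent the morphisms of $\Chow(k)$ by cycles in such a way that composition is respected up to coherent homotopy? That is, does $\cc(k)\rightarrow\Chow(k)$ have a section up to homotopy?
\item[-] Is every bounded complex of Chow motives the weight complex of a mixed motive?
\end{itemize}

\vspace{0.2cm}

{\bf Obstruction classes:} The {\em Kronecker dimension} $\delta(k)$ is the transcendence degree of $k$ over its prime field, increased by one in characteristic zero. Thus $\delta(k)\geq 2$ means that $k$ contains $\Q(t)$ or $\F_p(s,t)$. This holds for every uncountable field, in particular for $\mathbb C$.

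\begin{theorem}[\ref{main}]
Suppose that $\delta(k)\geq 2$. For every $n\geq 0$ there is a complex $C^0\rightarrow\cdots\rightarrow C^{n+3}$ of Chow motives over $k$ such that:
\begin{itemize}
\item[(i)] it lifts to $\PP_n(\cc(k))$;
\item[(ii)] $\omega_n(F)\neq 0$ for every such lift $F$;
\item[(iii)] it is not homotopy equivalent to a weight complex, although it becomes a weight complex when its first or its last term is deleted.
\end{itemize}
\end{theorem}

Both questions therefore have a negative answer, and no condition on the pieces of bounded length of a complex can characterize weight complexes. Moreover all the $k$-invariants of $\cc(k)$ are non-zero, $\cc(k)$ is not formal, and Voevodsky's embedding does not extend to an exact functor on $K^b(\Chow(k))$; see corollary~\ref{cormain}. The $k$-invariants also survive in Kontsevich's noncommutative motives.

\begin{theorem}[\ref{nc}]
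If $k$ is perfect and $\delta(k)\geq 2$, then all the $k$-invariants of the dg category of noncommutative Chow motives over $k$, with rational coefficients, are non-zero.
\end{theorem}

\vspace{0.2cm}

{\bf Sharpness:} The obstructions begin with surfaces. Conjecturally, they also begin in Kronecker dimension two.

\begin{theorem}[\ref{curves} and \ref{conditional}]
The motives of varieties of dimension at most one can be rigidified over every field. Those of varieties of dimension at most two cannot be rigidified if $\delta(k)\geq 2$. If $\delta(k)\leq 1$ and Beilinson's conjectures on mixed motives hold for $k$, then $\cc(k)$ is formal and all its $k$-invariants vanish.
\end{theorem}

The last assertion is the only conditional statement in this article.

\vspace{0.2cm}

{\bf The method:} Let $E$ be an elliptic curve with complex multiplication over a global field, and let $x$ be a point of infinite order. The point $x$ gives iterated non-split extensions of Galois characters, of any length. A generic point $y$ of $E^b$ embeds one of these characters, of weight $b$, in the cohomology $H^b$ of an open variety. We show that this embedding extends along the first $b$ extensions, and that it does so motivically. It cannot extend along the next one, because the weights of $H^b$ are at most $2b$. This gives a non-vanishing Toda bracket $\langle x,\ldots,x,y\rangle$ of length $b+2$. A pencil on $E^b$ then brings the example down to Kronecker dimension two.

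\vspace{0.2cm}

{\bf Earlier work:} Massey products were studied in Deligne cohomology by Deninger \cite{Den}, and in motivic cohomology by Guillou \cite{Gui}. The closest results we know are those of Hu \cite{Hu1,Hu2}, who proves integral non-formality of motivic cochain algebras by means of triple products of cycles. His classes are torsion, and so give no information with rational coefficients. For the cup product of a single variety there are also Hodge-theoretic obstructions \cite{CCM,Mag}. Our brackets cannot be seen in the derived category of polarizable mixed Hodge structures, which has homological dimension one (compare proposition~\ref{formal}).

Several ideas in the proof come from elsewhere. The case $n=0$ was suggested by the non-formality of configuration spaces of an elliptic curve \cite{Bez}. The iterated extensions are pieces of the logarithm of Beilinson and Levin \cite{BL}. The link between products $\langle x,\ldots,x,y\rangle$ and unipotent coefficients is classical in topology, see \cite{KP}, and the use of weights to control Massey products goes back to Morgan \cite{Mor}.

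\section{Preliminaries}

All dg categories are $\Q$-linear and homologically graded. Complexes of motives are indexed cohomologically. Rational motives are insensitive to purely inseparable extensions, so we assume throughout that $k$ is perfect.

\subsection{Postnikov towers}\label{post}
Let $\ct$ be a triangulated category with a chosen dg enhancement. To a set of objects of $\ct$ we attach the positively graded dg category $\ca$ obtained by applying $\tau_{\geq 0}$ to their complexes of morphisms. Thus
$$\HH_i\ca(M,M')=\Hom_\ct(M,M'[-i]),\qquad i\geq 0\,.$$
We use the small Postnikov model $\PP_n(\ca)=\tau_{\leq n}\ca$ of \cite[\S 4.1]{Tab}. Let $\cb$ be a cofibrant dg category and $F:\cb\rightarrow\PP_n(\ca)$ a dg functor. The class $\omega_n(F)$ is the pullback of $\alpha_n(\ca)$ along $F$. By \cite[Proposition 6.5]{Tab}, it vanishes if and only if $F$ lifts to $\PP_{n+1}(\ca)$.

\begin{definition}
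A {\em rigidification} of $\HH_0(\ca)$ is a section of $\ca\rightarrow\HH_0(\ca)$ in the homotopy category of dg categories.
\end{definition}

If $\ca$ is formal, a rigidification exists. If a rigidification exists, then every dg functor from a cofibrant dg category to $\HH_0(\ca)$ lifts to $\ca$, because $\ca\rightarrow\HH_0(\ca)$ is a fibration.

\subsection{Motives}
For a scheme $S$ and a number field $R$, let $\DM(S,R)$ be the category of Beilinson motives with coefficients in $R$. Over a field, its compact objects form Voevodsky's category $\DMg(k,R)$, and they are dualizable. We omit $R$ when $R=\Q$. We write $\one$ for the unit and $\LL=\one(1)[2]$. The Chow motives are the direct summands of finite sums of objects $M(X)\otimes\LL^i$, with $X$ smooth projective and $i\in\mathbb Z$. They satisfy $\Hom(M,M'[j])=0$ for $j>0$, and $\cc(k)$ is the dg category attached to them as in \S\ref{post}.

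We use the following standard results.
\begin{itemize}
\item[M1)] The categories $\DM(S,R)$ have the six operations and satisfy localization. For $X$ smooth over $k$ we have
$$\Hom_{\DM(X,R)}(M_X,M'_X)=\Hom(M(X)\otimes M,M')$$
and $\Hom(M(X),\LL)=\Pic(X)\otimes R$. The category $\DM(k,R)$ is the homotopy category of a symmetric monoidal model category of complexes in an $R$-linear abelian tensor category, with cofibrant unit \cite{CD}.
\item[M2)] Suppose a field is a filtered union of noetherian subrings of finite dimension. Then its category of compact motives is the colimit of those of the subrings \cite[\S 4.3 and \S 14.3]{CD}.
\item[M3)] Fix a prime $\ell\neq\operatorname{char}k$ and an embedding $R\subset\Ql$. On varieties $S$ there are exact monoidal realization functors from compact motives to $D^b_c(S,\Ql)$. They are compatible with the six operations and with first Chern classes \cite{Ayo}, \cite[\S 7.2]{CDet}.
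\item[M4)] Every object of $\DMg(k)$ is a twisted complex over $\cc(k)$, and $\wc$ is induced by $\cc(k)\rightarrow\Chow(k)$. It is exact and conservative. If $\wc(M)$ is isomorphic to a complex in degrees $0,\ldots,N$, then $M$ is isomorphic to a twisted complex in these degrees \cite{Bon1}, \cite[Theorem 3.3.1]{Bon2}.
\end{itemize}

\section{Obstruction theory for complexes}

In this section we express the obstruction classes of a complex in triangulated terms. This is a form of the familiar relation between twisted complexes and Toda brackets \cite{BK}. Let $\ct$ and $\ca$ be as in \S\ref{post}.

\begin{notation}
Let $\cb_N$ be the dg category with objects $0,\ldots,N$, freely generated by morphisms $q_{ij}:i\rightarrow j$ of degree $j-i-1$, for $i<j$, with
\begin{equation}\label{MC}
dq_{ij}=\sum_{i<m<j}(-1)^{j-m}q_{mj}q_{im}\,.
\end{equation}
It is cofibrant. A dg functor $\cb_N\rightarrow\HH_0(\ca)$ is the same as a complex
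$$C:\quad C^0\stackrel{\partial_0}{\longrightarrow}C^1\longrightarrow\cdots\stackrel{\partial_{N-1}}{\longrightarrow}C^N\,.$$
By a {\em lift} of $C$ we mean a lift of this dg functor.
\end{notation}

\begin{definition}
A {\em convolution} of $C$ is a sequence of objects $T_0=C^0,T_1,\ldots,T_N$ of $\ct$, with distinguished triangles
$$C^m[-m]\longrightarrow T_m\longrightarrow T_{m-1}\longrightarrow C^m[1-m]\,,$$
such that each composite $C^{m-1}[1-m]\rightarrow T_{m-1}\rightarrow C^m[1-m]$ is $\pm\partial_{m-1}[1-m]$. We denote a convolution by its last object. When we convolve a piece of $C$, its first term is placed in degree zero.
\end{definition}

\begin{lemma}\label{conv}
A complex $C$ lifts to $\ca$ if and only if it has a convolution. For $\ca=\cc(k)$, this holds if and only if $C$ is homotopy equivalent to a weight complex.
\end{lemma}

\begin{proof}
Up to signs, a lift is a one-sided twisted complex on $\bigoplus C^i[-i]$ with components $q_{ij}$. Its truncations form a convolution. Conversely, suppose $T_{m-1}$ is represented by such a twisted complex. Represent $T_{m-1}\rightarrow C^m[1-m]$ by a closed morphism. Its components $q_{im}$ define a twisted complex representing $T_m$. The signs of the differentials are immaterial, since one may conjugate by a diagonal matrix of signs.

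Let $\ca=\cc(k)$. A lift of $C$ is a motive with weight complex $C$. For the converse, let $C^{\leq m}$ be the complex $C^0\rightarrow\cdots\rightarrow C^m$, and suppose we have a motive $T_m$ with $\wc(T_m)\simeq C^{\leq m}$. By M4), $T_m$ is a twisted complex in degrees $0,\ldots,m$. Any morphism $C^m[-m]\rightarrow\wc(T_m)$ factors through the term of degree $m$, and so lifts to $T_m$. Lift the inclusion $C^m[-m]\rightarrow C^{\leq m}$ in this way, and let $T_{m-1}$ be its cone. We get an isomorphism $\wc(T_{m-1})\simeq C^{\leq m-1}$ compatible with the triangles. Start with $m=N$ and descend. At the end $T_0\simeq C^0$, since $\wc$ is conservative. The composites in the definition are the required ones, since $\wc$ is the identity on Chow motives.
\end{proof}

\begin{definition}
Let $N=n+3$ with $n\geq 0$. A {\em defining system} for $C$ consists of:
\begin{itemize}
\item[-] a convolution $T$ of $C^1\rightarrow\cdots\rightarrow C^{N-1}$;
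\item[-] a morphism $a:C^0\rightarrow T$ whose composite with $T\rightarrow C^1$ is $\partial_0$;
\item[-] a morphism $c:T\rightarrow C^N[2-N]$ whose restriction to $C^{N-1}[2-N]$ is $\partial_{N-1}[2-N]$.
\end{itemize}
Its {\em value} is $\theta=c\circ a\in\HH_{n+1}\ca(C^0,C^N)$. We put
$$I(C)=\partial_{N-1}\circ\HH_{n+1}\ca(C^0,C^{N-1})+\HH_{n+1}\ca(C^1,C^N)\circ\partial_0\,.$$
\end{definition}

Exact functors preserve convolutions and defining systems.

\begin{proposition}\label{dictionary}
Let $N=n+3$.
\begin{itemize}
\item[(i)] A defining system for $C$, with value $\theta$, yields a lift $F$ of $C$ to $\PP_n(\ca)$. This $F$ lifts to $\ca$ if and only if $\theta\in I(C)$.
\item[(ii)] Every dg functor $\cb_N\rightarrow\PP_{n+1}(\ca)$ lifts to $\ca$.
\end{itemize}
In particular $\omega_n(F)=0$ if and only if $\theta\in I(C)$.
\end{proposition}

\begin{proof}
(i) Represent $T$ by a twisted complex, and $a$ and $c$ by closed morphisms. Their components give elements $q_{ij}$ of $\ca$ satisfying \eqref{MC}, for all $(i,j)\neq(0,N)$. The right-hand side of \eqref{MC} for $(0,N)$ is a cycle $z$ of degree $n+1$ representing $\pm\theta$. It vanishes in $\PP_n(\ca)$, so the $q_{ij}$ define $F$.

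If $\theta\in I(C)$, we can make $z$ a boundary by adding cycles to $q_{0,N-1}$ and $q_{1N}$. These have degree $n+1$, so $F$ is unchanged, and it lifts to $\ca$.

Conversely, let $(q'_{ij})$ be a lift of $F$ to $\ca$. Then $q'_{ij}=q_{ij}$ for $j-i\leq n$, and $q'_{ij}-q_{ij}=dh_{ij}$ for $j-i=n+1$. Conjugate the twisted complex $q'$ by $1+\sum\pm h_{ij}$. This changes its components with $j-i=n+1$ by $\pm dh_{ij}$, and otherwise affects only components with $j-i\geq n+2$. So we may assume that $q'_{ij}=q_{ij}$ for $j-i\leq n+1$. Then $q'_{0,N-1}-q_{0,N-1}$ and $q'_{1N}-q_{1N}$ are cycles, and equation \eqref{MC} for $q'_{0N}$ gives $\theta\in I(C)$.

(ii) The components of degree at most $n$ have unique preimages in $\ca$. Choose any preimages of the two components of degree $n+1$. The equations with $(i,j)\neq(0,N)$ have degree at most $n$, so they hold in $\ca$. The cycle $z$ vanishes in $\PP_{n+1}(\ca)$, so it is a boundary. This provides $q_{0N}$.
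\end{proof}

\section{Construction of the complexes}

In this section we construct our complexes and their defining systems. We assume that $\delta(k)\geq 2$. Thus $k\supset\kappa(t)$, where $\kappa=\Q$ or $\kappa=\F_p(s)$.

\subsection{An elliptic curve}
We fix an elliptic curve $E$ over $\kappa$ and a quadratic Galois extension $k_0\subset\overline k$ of $\kappa$, as follows.
\begin{itemize}
\item[-] If $\kappa=\Q$, let $E$ be the curve $v^2=u^3-2u$, and let $k_0=\Q(i)$. The point $(2,2)$ has infinite order, since its double has first coordinate $9/4$.
\item[-] If $\kappa=\F_p(s)$, let $E$ come from an ordinary elliptic curve over $\F_p$. Let $k_0$ be the function field of that curve, with $s$ as first Weierstrass coordinate. The generic point has infinite order.
\end{itemize}
In both cases $k_0$ is a global field, $E(k_0)\otimes\Q\neq 0$, and $K=\End_{k_0}(E)\otimes\Q$ is an imaginary quadratic field. Moreover $E$ has good ordinary reduction at infinitely many places.

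In this section and the next, $E$ is regarded over $k_0$ and motives have coefficients in $K$. Powers of motives are tensor powers. The origin gives a decomposition $M(E)=\one\oplus h\oplus\LL$. The action of $\End_{k_0}(E)$ splits $h$ into two eigenmotives,
$$h=\chi\oplus\bchi\,.$$
Their realizations are $\lambda[1]$ and $\blam[1]$, where $\lambda$ and $\blam$ are the two Galois characters in $V_\ell E\otimes\Ql$. Everything below is symmetric in $\chi$ and $\bchi$.

\begin{lemma}\label{CM}
\begin{itemize}
\item[(i)] We have $\bchi\otimes\chi\simeq\LL$, and the symmetry of $\chi\otimes\chi$ is $-1$.
\item[(ii)] There is a non-zero morphism $x:\one\rightarrow\chi$ over $k_0$. Any such morphism has non-zero realization in $H^1(k_1,\lambda)$, for every finite extension $k_1$ of $k_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Poincar\'e duality gives $h\simeq h^\vee\otimes\LL$. The Rosati involution is the conjugation of $K$, so $\bchi\simeq\chi^\vee\otimes\LL$. Since $\chi$ has dimension $-1$, the unit splits off $\chi^\vee\otimes\chi$. The complement is finite-dimensional in the sense of Kimura and has no cohomology, so it is zero \cite[\S 7]{Kim}. Thus $\chi$ is invertible. The symmetry of $\chi\otimes\chi$ is then a scalar, which the realization shows to be $-1$.

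(ii) We have $\Hom(\one,h)=E(k_0)\otimes K$, and both eigenspaces of this group are non-zero. Under $\Hom(\one,M(E))=\Pic(E)\otimes K$, the realization over $k_1$ is the first Chern class in $H^2(E_{k_1},\Ql(1))$. This class is injective on $\Pic(E_{k_1})\otimes\Ql$, by the Kummer sequence and the Mordell--Weil theorem.
\end{proof}

\subsection{The complexes}
Fix an integer $b\geq 1$.

\begin{definition}
A {\em datum of level $b$} over a field $k'\supset k_0$ consists of:
\begin{itemize}
\item[-] one of the two eigenmotives, denoted $\chi$, the other being $\bchi$;
\item[-] a non-zero morphism $x:\one\rightarrow\chi$ over $k_0$;
\item[-] a smooth projective $k'$-scheme $X$;
\item[-] a dominant morphism of $k_0$-schemes $w=(w_1,\ldots,w_b):X\rightarrow E^b$.
\end{itemize}
Let $\pi:M(E)\rightarrow\bchi$ be the projection, and let $y:M(X)\rightarrow\bchi^{\,b}$ be the pullback of $\pi^{\otimes b}$ along $w$. The {\em sequence of the datum} is the following sequence of $b+3$ Chow motives over $k'$:
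\begin{equation}\label{seq}
\bchi\otimes\Big(M(X)\stackrel{y}{\longrightarrow}\bchi^{\,b}\stackrel{x}{\longrightarrow}\bchi^{\,b}\otimes\chi\stackrel{x}{\longrightarrow}\cdots\stackrel{x}{\longrightarrow}\bchi^{\,b}\otimes\chi^{b+1}\Big)\,.
\end{equation}
\end{definition}

The outer factor $\bchi$ serves only to keep the sequence apart from its conjugate; see step 3 in the proof of proposition~\ref{nolift}.

Put $e=\bchi\otimes x:\bchi\rightarrow\LL$. The composite $e\circ\pi$ is a class in $\Pic(E)\otimes K$, so it vanishes on some open neighbourhood $U\subset E$ of the origin.

\begin{definition}
A datum is {\em admissible} if $U$ can be chosen so that, at every point of $X$, either some $w_i$ is the origin or all the $w_i$ lie in $U$.
\end{definition}

\begin{lemma}\label{exist}
Admissible data of every level exist over the compositum $k'=kk_0$.
\end{lemma}

\begin{proof}
Choose $\chi$, $x$ and $U$. Let $f$ be a non-constant regular function on $E\setminus\{0\}$ which vanishes on the finite set $E\setminus U$. Consider the hypersurface
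$$Y^\circ=\{f(w_1)\cdots f(w_b)=t\}\subset(E\setminus\{0\})^b_{k'}\,.$$
As $t$ is transcendental over $k_0$, this is a base change of the generic fibre of a non-constant function. Hence $Y^\circ$ dominates the $k_0$-scheme $E^b$. Let $Y$ be its closure in $E^b_{k'}$. Since $k'$ is perfect, de Jong's theorem \cite{dJ} gives a surjection $X\rightarrow Y$ with $X$ smooth and projective over $k'$. At a point where no $w_i$ is the origin, we have $\prod f(w_i)=t\neq 0$, so all the $w_i$ lie in $U$.
\end{proof}

\begin{remark}
If $k'=\mathbb C$, one can simply take $X=\Spec\mathbb C$ and let $w$ be a generic point of $E^b$. All the terms of \eqref{seq} are then invertible motives.
\end{remark}

\begin{proposition}\label{system}
The sequence of an admissible datum is a complex, and it has a defining system.
\end{proposition}

\begin{proof}
We omit the outer factor $\bchi$.

\vspace{0.1cm}

{\it Step 1: the logarithm.} In the model category of M1), represent $\chi$ by a fibrant and cofibrant object, and $x$ by a morphism. Form the Koszul complex
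$$\one\stackrel{x}{\longrightarrow}\chi\stackrel{x\wedge}{\longrightarrow}\wedge^2\chi\stackrel{x\wedge}{\longrightarrow}\cdots\stackrel{x\wedge}{\longrightarrow}\wedge^m\chi\,,$$
with $\one$ in degree zero, and let $\Log_m$ be its total object. By lemma~\ref{CM}(i), the projection $\chi^j\rightarrow\wedge^j\chi$ is an isomorphism of motives. Hence the objects $\bchi^{\,b}\otimes\Log_m$, for $0\leq m\leq b+1$, form a convolution of \eqref{seq} with its first term deleted. This provides $T=\bchi^{\,b}\otimes\Log_b$ and the morphism $c$.

There is a morphism $\Log_1^{\otimes b}\rightarrow\Log_b$ over $\one$, given in degree $j$ by $(b-j)!/b!$ times the exterior product. Indeed, the differential of $(\one\rightarrow\chi)^{\otimes b}$ inserts $x$ in each of the $b-j$ free places, and each insertion becomes $x\wedge-$ after multiplication. Put $G=\bchi\otimes\Log_1$, so that we have a triangle
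$$G\longrightarrow\bchi\stackrel{e}{\longrightarrow}\LL\longrightarrow G[1]\,.$$
We obtain a morphism $G^b\rightarrow T$ over $\bchi^{\,b}$. It now suffices to lift $y$ to $G^b$. This will provide $a$, and will also show that $x\circ y=0$.

\vspace{0.1cm}

{\it Step 2: one factor.} Let $\iota:U\rightarrow E$ be the inclusion. In $\DM(E,K)$, let $\ci$ be the extension by zero of the unit of $E\setminus\{0\}$, and let $\cj=\iota_*\iota^*\ci$. There are natural morphisms $\ci\rightarrow\one$ and $\ci\rightarrow\cj$.

Let $A\in\DMg(k_0,K)$. On the cohomology of $E$ or $U$ with coefficients in $A$, restriction to the origin is split surjective in all degrees. As $A$ is dualizable, localization and the projection formula give
\begin{align*}
\Hom(\one_E,\ci\otimes A)&=\{\varphi:M(E)\rightarrow A\mid\varphi(0)=0\}\,,\\
\Hom(\one_E,\cj\otimes A)&=\{\varphi:M(U)\rightarrow A\mid\varphi(0)=0\}\,.
\end{align*}
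Since $\pi(0)=0$, the projection $\pi$ defines $\pi':\one_E\rightarrow\ci\otimes\bchi$. Since $e\circ\pi$ vanishes on $U$, the restriction $\pi|_U$ lifts to $\eta:M(U)\rightarrow G$. Subtracting the constant $\eta(0)$ gives another lift, so we may assume that $\eta(0)=0$. Then $\eta$ defines $\eta':\one_E\rightarrow\cj\otimes G$. The morphisms $\pi'$ and $\eta'$ have the same image in $\Hom(\one_E,\cj\otimes\bchi)$.

\vspace{0.1cm}

{\it Step 3: the product.} Put $\ci_X=\bigotimes_i w_i^*\ci$ and $\cj_X=\bigotimes_i w_i^*\cj$. Both vanish on each closed subscheme $w_i^{-1}(0)$, because $0\in U$. On the complement of these subschemes all the $w_i$ lie in $U$, by admissibility, and $\ci\rightarrow\cj$ is invertible on $U$. By localization, $\ci_X\rightarrow\cj_X$ is an isomorphism. The composite
$$\one_X\xrightarrow{\ \bigotimes w_i^*\eta'\ }\cj_X\otimes G^b\simeq\ci_X\otimes G^b\longrightarrow G^b$$
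then lifts $\bigotimes w_i^*\pi=y$.
\end{proof}

\section{The last obstruction}

In this section we prove that the complexes \eqref{seq} have no convolution, even after extending the base field. We allow direct sums of them, in order to return to rational coefficients afterwards.

Let $k_1$ be a finite extension of $k_0$, with absolute Galois group $\Gamma$. For a $k_1$-variety $Z$, write $H^i(\overline Z)$ for its geometric cohomology with coefficients in $\Ql$. Weights of $\Gamma$-representations are defined by the Frobenius elements at almost all places. Thus $\lambda$ and $\blam$ have weight $-1$.

\begin{lemma}\label{galois}
Let $Z$ be a smooth $k_1$-variety.
\begin{itemize}
\item[(i)] We have $\lambda\blam=\Ql(1)$, and the character $\lambda/\blam$ has infinite order.
\item[(ii)] The composition factors of $H^i(\overline Z)$ have weight at most $2i$. Each composition factor of $H^1(\overline Z)$ either has weight $1$, or becomes a sum of copies of $\Ql(-1)$ on an open subgroup of $\Gamma$.
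\item[(iii)] If $w:Z\rightarrow E^b$ is dominant, then $w^*$ is injective on each of the lines $\lambda^{-b}$ and $\blam^{-b}$ in $H^1(\overline E)^{\otimes b}\subset H^b(\overline E{}^b)$.
\end{itemize}
\end{lemma}

\begin{proof}
We may replace $k_1$ by a finite extension. Consider a place of good ordinary reduction, with residue field of order $q$. Let $\beta$ and $\overline\beta$ be the eigenvalues of geometric Frobenius on $\lambda^{-1}$ and $\blam^{-1}$. They are complex conjugate, and at each prime dividing $q$ exactly one of them is a unit. Hence $\beta/\overline\beta$ is not a root of unity, and neither $\beta^b/q$ nor $\overline\beta{}^b/q$ is an algebraic integer. Together with the Weil pairing, this proves (i).

Statement (ii) is standard \cite{Del}. By an alteration one reduces to the complement of a strict normal crossings divisor in a smooth projective variety, where it follows from the weight spectral sequence.

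For (iii) we use the classical divisibility argument for coniveau. A closed point of the generic fibre of $w$ spreads out to a subscheme of $Z$ which is finite and flat over a dense open subset $O\subset E^b$. By the trace map, a class killed by $w^*$ vanishes on $\overline O$. We may assume that the complement of $O$ is a divisor. Let $D_i$ be smooth projective alterations of its components. By the theory of weights, the kernel of $H^b(\overline E{}^b)\rightarrow H^b(\overline O)$ is the sum of the Gysin images of the groups $H^{b-2}(\overline D_i)(-1)$; see \cite[\S 7]{Jan1}. At almost all places, the Frobenius eigenvalues on this kernel are therefore $q$ times algebraic integers. As there are infinitely many ordinary places, the kernel contains neither line.
\end{proof}

\begin{proposition}\label{nolift}
Let $\Omega\supset k_0$ be an algebraically closed field. Let $(\chi_\nu,x_\nu,X_\nu,w_\nu)$ be a finite non-empty family of admissible data of level $b$ over $\Omega$. Then the direct sum $C$ of their sequences has no convolution in $\DMg(\Omega,K)$.
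\end{proposition}

\begin{proof}
Suppose it has one. By lemma~\ref{conv}, $C$ underlies a twisted complex. Separating its first term, we obtain a convolution $T_0,\ldots,T_{b+1}$ of $C^1\rightarrow\cdots\rightarrow C^{b+2}$, and a lift $a:C^0\rightarrow T_{b+1}$ of $\partial_0$.

\vspace{0.1cm}

{\it Step 1: spreading out.} The field $\Omega$ is a filtered union of coordinate rings of smooth, geometrically connected affine varieties $S$ over finite extensions $k_1$ of $k_0$. By M2), we can choose $S$ and $k_1$ so that all the above is defined over $S$. More precisely:
\begin{itemize}
\item[-] $X_\nu$ extends to a smooth projective $S$-scheme $Z_\nu$, and $w_\nu$ extends to a dominant morphism $Z_\nu\rightarrow E^b$;
\item[-] the $T_m$ form a convolution over $S$ of the complex $C^1\rightarrow\cdots\rightarrow C^{b+2}$, pulled back from $k_0$;
\item[-] the components of $a$ are morphisms $a_\nu:\bchi_\nu\rightarrow T_{b+1}$ over $Z_\nu$, which lift the components of $\partial_0$.
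\end{itemize}
Let $\Pi$ be the geometric fundamental group of $S$. It is the kernel of the surjection $\pi_1(S)\rightarrow\Gamma$.

\vspace{0.1cm}

{\it Step 2: realization.} For $0\leq j\leq b+1$, the realization of $C^{j+1}[-j]$ is $V_j[b+1]$, where
$$V_j=\bigoplus_\nu\blam_\nu^{\,b+1}\lambda_\nu^{\,j}$$
has weight $-(b+1+j)$. So the realization of $T_m$ is $W_m[b+1]$, for a lisse sheaf $W_m$ on $S$. With $W_{-1}=0$, we have exact sequences
$$0\longrightarrow V_m\longrightarrow W_m\longrightarrow W_{m-1}\longrightarrow 0\,.$$
For $j\geq 1$, the kernel of $W_j\rightarrow W_{j-2}$ is an extension of $V_{j-1}$ by $V_j$. Up to sign, its class is the realization of $\partial_j$. It is therefore pulled back from $k_1$. By lemma~\ref{CM}(ii), it is a direct sum of non-split extensions of one character by another. We deduce:
\begin{itemize}
\item[$(*)$] {\em If $\Pi$ acts trivially on $W_m$, then the socle of the $\Gamma$-representation $W_m^\vee$ is $V_0^\vee$.}
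\end{itemize}
Indeed, let $A$ be a simple subrepresentation, and let $j$ be minimal with $A\subset W_j^\vee$. If $j\geq 1$, then $A$ embeds in $W_j^\vee/W_{j-2}^\vee$ and does not lie in $V_{j-1}^\vee$. But $V_{j-1}^\vee$ is the socle of this sum of non-split extensions. Hence $j=0$.

\vspace{0.1cm}

{\it Step 3: there is no geometric monodromy.} We show by induction that $\Pi$ acts trivially on $W_m$. For $m\leq 1$ this was seen in step 2. Let $m\geq 2$. Since $\Pi$ acts trivially on $W_{m-1}$ and on $V_m$, the assignment $g\mapsto g-1$ is a continuous homomorphism $\Pi\rightarrow\Hom(W_{m-1},V_m)$. It corresponds to a $\Gamma$-equivariant map
$$H^1(\overline S)^\vee\longrightarrow W_{m-1}^\vee\otimes V_m\,.$$
The target is a sum of twists of $W_{m-1}^\vee$ by characters, so its socle is $V_0^\vee\otimes V_m$, by $(*)$. If the map is non-zero, its image meets the socle. Then some character in $V_0^\vee\otimes V_m$ is a composition factor of $H^1(\overline S)^\vee$.

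These characters have weight $-m$, so lemma~\ref{galois}(ii) excludes $m\geq 3$. Let $m=2$, and put $\varepsilon_\mu=\lambda_\mu/\blam_\mu$. The characters in question are
$$\blam_\nu^{\,-b-1}\,\blam_\mu^{\,b+1}\lambda_\mu^2=
\begin{cases}
\varepsilon_\mu\otimes\Ql(1)&\text{if }\chi_\mu=\chi_\nu\,,\\
\varepsilon_\mu^{-b}\otimes\Ql(1)&\text{if }\chi_\mu=\bchi_\nu\,.
\end{cases}$$
By lemma~\ref{galois}(i), none of them becomes $\Ql(1)$ on an open subgroup. So lemma~\ref{galois}(ii) excludes this case too, and the induction is complete.

\vspace{0.1cm}

{\it Step 4: weights.} By step 3, $W=W_{b+1}$ is a representation of $\Gamma$. The realization of $a_\nu$ is a class in $H^b(Z_\nu,\blam_\nu^{-1}\otimes W)$. It restricts to a $\Gamma$-invariant element of $H^b(\overline Z_\nu)\otimes\blam_\nu^{-1}\otimes W$. Together these elements give a $\Gamma$-equivariant map
$$\phi:W^\vee\longrightarrow\bigoplus_\nu H^b(\overline Z_\nu)\otimes\blam_\nu^{-1}\,.$$
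Since $a$ lifts $\partial_0$, the restriction of $\phi$ to $V_0^\vee=\bigoplus_\nu\blam_\nu^{-b}\otimes\blam_\nu^{-1}$ is, up to signs, the direct sum of the maps $w_\nu^*\otimes\mathrm{id}$. It is injective by lemma~\ref{galois}(iii). By $(*)$, $\phi$ is then injective.

Now $W^\vee$ has the non-zero quotient $V_{b+1}^\vee$, of weight $2b+2$. By lemma~\ref{galois}(ii), the target of $\phi$ has weights at most $2b+1$. This is a contradiction.
\end{proof}

\section{Obstruction classes and $k$-invariants}

In this section we return to the field $k$ and to rational coefficients.

\begin{theorem}\label{main}
Suppose that $\delta(k)\geq 2$. For every $n\geq 0$ there is a complex $C_n=(C^0\rightarrow\cdots\rightarrow C^{n+3})$ in $\Chow(k)$ such that:
\begin{itemize}
\item[(i)] $C_n$ has a defining system, and so lifts to $\PP_n(\cc(k))$;
\item[(ii)] $\omega_n(F)\neq 0$ for every lift $F$ of $C_n$ to $\PP_n(\cc(k))$;
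\item[(iii)] $C_n$ is not homotopy equivalent to a weight complex, although it becomes a weight complex when its first or its last term is deleted.
\end{itemize}
\end{theorem}

\begin{proof}
By lemma~\ref{exist}, there is an admissible datum of level $b=n+1$ over $k'=kk_0$. Let $C$ be its sequence, which has $n+4$ terms. Let
$$\rho:\DMg(k',K)\longrightarrow\DMg(k)$$
be the direct image along $\Spec k'\rightarrow\Spec k$, followed by restriction of coefficients. This functor is exact and preserves Chow motives. Put $C_n=\rho(C)$. By proposition~\ref{system}, $C_n$ has a defining system. Proposition~\ref{dictionary} then gives (i). Its proof also gives lifts to $\cc(k)$ of the two shortened complexes in (iii).

Extend the base field of $C_n$ to $\overline k$ and its coefficients to $K$. The result is the direct sum of the conjugates of $C$ under $\Gal(k'/k)\times\Gal(K/\Q)$. The curve $E$ is defined over $\kappa$, and $k_0/\kappa$ is Galois. So this group permutes $\chi$ and $\bchi$, and carries admissible data to admissible data. By proposition~\ref{nolift}, the direct sum has no convolution. Hence neither has $C_n$.

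By lemma~\ref{conv}, this proves (iii) and shows that $C_n$ does not lift to $\cc(k)$. By proposition~\ref{dictionary}(ii), it does not lift to $\PP_{n+1}(\cc(k))$. This proves (ii).
\end{proof}

\begin{corollary}\label{cormain}
Suppose that $\delta(k)\geq 2$. Then:
\begin{itemize}
\item[(i)] $\alpha_n(\cc(k))\neq 0$ for all $n\geq 0$;
\item[(ii)] $\Chow(k)$ has no rigidification, and $\cc(k)$ is not formal;
\item[(iii)] the weight complex functor is not essentially surjective;
\item[(iv)] no exact functor $K^b(\Chow(k))\rightarrow\DMg(k)$ restricts to the inclusion on $\Chow(k)$.
\end{itemize}
\end{corollary}

\begin{proof}
The non-zero class $\omega_n(F)$ is a pullback of $\alpha_n(\cc(k))$, which gives (i). A rigidification would lift $C_0$, which gives (ii). Statement (iii) is part of the theorem. Every bounded complex has a convolution in $K^b(\Chow(k))$, so a functor as in (iv) would give $C_0$ a convolution in $\DMg(k)$.
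\end{proof}

\begin{remark}
For $n\geq 1$, the theorem says more than the non-vanishing of $\alpha_n$. Products of classes of positive degree can make these $k$-invariants non-zero even in a formal dg category, where every complex lifts.
\end{remark}

Let $\mathsf{KMM}(k)_\Q$ be Kontsevich's triangulated category of noncommutative mixed motives, with any dg enhancement. The {\em noncommutative Chow motives} are the direct summands of the motives of smooth and proper dg categories. Let $\cn(k)$ be the dg category attached to them as in \S\ref{post}.

\begin{theorem}\label{nc}
If $\delta(k)\geq 2$, then $\alpha_n(\cn(k))\neq 0$ for all $n\geq 0$, and noncommutative Chow motives have no rigidification.
\end{theorem}

\begin{proof}
By \cite[Theorem 2.8]{TabKMM}, there is an exact functor $\Phi:\DMg(k)\rightarrow\mathsf{KMM}(k)_\Q$ which carries Chow motives to noncommutative Chow motives, and which induces a fully faithful functor on the orbit category of $-\otimes\LL$. Thus
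$$\Hom(\Phi M,\Phi M')=\bigoplus_{i\in\mathbb Z}\Hom(M,M'\otimes\LL^i)\,,$$
naturally in $M$ and $M'$, and $\Phi$ is the inclusion of the summand $i=0$.

Let $\theta$ be the value of a defining system for $C_n$. By theorem~\ref{main} and proposition~\ref{dictionary}, $\theta\notin I(C_n)$. The projection onto the summand $i=0$ maps $I(\Phi C_n)$ into $I(C_n)$, so $\Phi\theta\notin I(\Phi C_n)$. Proposition~\ref{dictionary} now gives a lift $F$ of $\Phi C_n$ to $\PP_n(\cn(k))$ with $\omega_n(F)\neq 0$. Hence $\alpha_n(\cn(k))\neq 0$. For $n=0$, it shows that $\Phi C_0$ does not lift to $\cn(k)$.
\end{proof}

\section{Sharpness}

In this section we describe two situations in which a rigidification does exist. Both rest on the following standard criterion.

\begin{proposition}\label{formal}
Let $\cs$ be a set of objects of an enhanced $\Q$-linear triangulated category. Suppose that, for $A,A'\in\cs$:
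\begin{itemize}
\item[-] $\End(A)$ is a finite-dimensional division algebra;
\item[-] $\Hom(A,A')=0$ if $A\neq A'$;
\item[-] $\Hom(A,A'[i])=0$ if $i\neq 0,1$.
\end{itemize}
Then the full dg subcategory of finite sums of shifts of objects of $\cs$ is formal.
\end{proposition}

\begin{proof}
Formality is preserved by adjoining shifts and finite sums, so it suffices to treat $\cs$. In cohomological notation, its graded category of morphisms is $H=H^0\oplus H^1$. The endomorphism algebras in $H^0$ are separable over $\Q$. So the Hochschild cohomology of $H$ is computed by reduced cochains relative to $H^0$. Such a cochain of length $r$ and internal degree $2-r$ has all its inputs in $H^1$, and hence takes values in $H^2=0$. The obstruction groups $HH^{r,2-r}(H)$, for $r\geq 3$, therefore vanish, and Kadeishvili's criterion \cite{Kad} gives formality.
\end{proof}

Let $\cc_{\leq d}(k)\subset\cc(k)$ consist of the direct summands of the motives $M(X)$, with $X$ smooth projective of dimension at most $d$.

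\begin{theorem}\label{curves}
The dg category $\cc_{\leq 1}(k)$ is formal for every $k$. If $\delta(k)\geq 2$, then $\HH_0(\cc_{\leq 2}(k))$ has no rigidification.
\end{theorem}

\begin{proof}
By Orgogozo \cite{Org}, the abelian category of $1$-motives up to isogeny has homological dimension at most one, and its bounded derived category embeds fully faithfully in $\DMg(k)$. Every object of $\cc_{\leq 1}(k)$ is a finite sum of shifts of simple $1$-motives. So proposition~\ref{formal} applies.

For the second assertion, let $C$ be the sequence of the datum of level $1$ built in lemma~\ref{exist}, with $X$ of dimension zero. Let $C'=\bchi^{-1}\otimes C$. Its terms are $M(X)$, $\bchi$, $\LL$ and $\LL\otimes\chi$, so $\rho(C')$ is a complex in $\cc_{\leq 2}(k)$. A complex with four terms has a convolution if and only if its triple Toda bracket contains zero, and this condition passes to direct summands. If $\rho(C')$ lifted, then $C'_{\overline k}$ would have a convolution, and so would $C_{\overline k}$. This contradicts proposition~\ref{nolift}.
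\end{proof}

Beilinson's conjectures \cite{Bei}, \cite[\S 4]{Jan2} predict a $t$-structure on $\DMg(k)$ with the following properties.
\begin{itemize}
\item[B1)] Every Chow motive is a finite sum of shifts of simple objects of the heart, with finite-dimensional endomorphism algebras.
\item[B2)] For $A$ and $A'$ in the heart, $\Hom(A,A'[i])=0$ whenever $i>\delta(k)$.
\end{itemize}

\begin{theorem}\label{conditional}
Suppose that $\DMg(k)$ has a $t$-structure satisfying B1) and B2). Then the following are equivalent:
\begin{itemize}
\item[(i)] $\delta(k)\leq 1$;
\item[(ii)] $\cc(k)$ is formal;
\item[(iii)] $\Chow(k)$ has a rigidification;
\item[(iv)] the weight complex functor is essentially surjective;
\item[(v)] all the $k$-invariants of $\cc(k)$ vanish;
\item[(vi)] some $k$-invariant of $\cc(k)$ vanishes.
\end{itemize}
Each of (ii)--(vi) implies (i) without any hypothesis.
\end{theorem}

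\begin{proof}
The last assertion is corollary~\ref{cormain}. Assume (i). Proposition~\ref{formal}, applied to the simple objects occurring in B1), gives (ii). Then (iii) follows, and so does (iv), by lemma~\ref{conv}.

Let $A$ be one of these simple objects. There are no non-zero morphisms from a Chow motive to a positive shift of another, so only one shift of $A$ is a Chow motive. Hence every class of positive degree in $\HH_*\cc(k)$ is a matrix of $\operatorname{Ext}^1$-classes between simple objects. By B2), the product of two such classes is zero. It follows that $\PP_n(\HH_*\cc(k))$ is a subcategory of $\PP_{n+1}(\HH_*\cc(k))$. As $\cc(k)$ is formal, each stage of its Postnikov tower has a section up to homotopy. Applying the criterion of \S\ref{post} to a cofibrant resolution of $\PP_n(\cc(k))$, we obtain (v), and hence (vi).
\end{proof}

\end{document}
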